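\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A short proof that planar graphs without 5-cycles and intersecting triangles are $(1,1,0)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $(1,1,0)$-colorable if its vertices can be split into an independent set and two sets that each induce a subgraph of maximum degree at most one. Liu, Li and Yu proved that planar graphs without $5$-cycles and intersecting triangles are $(1,1,0)$-colorable, and that every triangle or $7$-cycle in such a graph is superextendable. We give a short, self-contained proof of a stronger statement, in which every new monochromatic edge lies on a triangle.
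\end{abstract}

\maketitle

\section{Introduction}

A {\em $(c_1,\ldots,c_k)$-coloring} of a graph assigns colors $1,\ldots,k$ to the vertices so that each vertex of color $i$ has at most $c_i$ neighbors of color $i$. The case $(0,0,0)$ is proper $3$-coloring.

Gr\"otzsch \cite{G59} proved that triangle-free planar graphs are $3$-colorable. Steinberg (see \cite{S93}) conjectured the same for planar graphs with no cycle of length $4$ or $5$. These graphs are $(1,1,0)$-colorable \cite{HY13,XMW14}, but the conjecture itself was disproved by Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS17}. The Bordeaux Conjecture allows $4$-cycles and restricts the triangles instead. Write $\cG$ for the class of planar graphs that have no $5$-cycle and in which no two triangles share a vertex.

\begin{con}[Borodin and Raspaud, \cite{BR03}]
All graphs in $\cG$ are $3$-colorable.
\end{con}

Borodin and Glebov \cite{BG11} proved this when any two triangles are at distance at least $2$. Among the relaxed versions, a theorem of Xu \cite{X08} gives every graph in $\cG$ a $(1,1,1)$-coloring, and one of Liu, Li and Yu \cite{LLY15} gives a $(2,0,0)$-coloring.

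A cycle $C$ of $G$ is {\em superextendable} if every $(1,1,0)$-coloring of $C$ extends to a $(1,1,0)$-coloring of $G$ with no monochromatic edge between $C$ and $G-C$. (If $C$ has chords, the given coloring must of course be valid on the subgraph induced by $V(C)$.) The subject of this paper is the following theorem and its consequence.

\begin{thm}[Liu, Li and Yu, \cite{LLY16}]\label{super}
If $G\in\cG$, then all triangles and all $7$-cycles of $G$ are superextendable.
\end{thm}

\begin{thm}[Liu, Li and Yu, \cite{LLY16}]\label{colorable}
Every $G\in\cG$ has a $(1,1,0)$-coloring.
\end{thm}

Huang, Li and Yu \cite{HLY18} extended both theorems to planar graphs without $5$-cycles in which triangles may share vertices but not edges. We do not reprove that extension. The arguments in \cite{LLY16} and \cite{HLY18} are the only earlier proofs of Theorem~\ref{super} that we know, and both need a long analysis of the $4$-faces around vertices of degree $4$ and $5$.

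We avoid this analysis by asking more of the coloring. Given a cycle $C$ of $G$, call a map $V(G)\to\{1,2,3\}$ a {\em good coloring} of $(G,C)$ if
\begin{quote}
every monochromatic edge with an end in $G-C$ has color $1$ or $2$, and lies on a triangle of $G-C$ that is not monochromatic.
\end{quote}
Nothing is required of edges with both ends on $C$.

\begin{thm}\label{main}
Let $C$ be a triangle or a $7$-cycle of a graph $G\in\cG$. Then every nonconstant map $V(C)\to\{1,2,3\}$ extends to a good coloring of $(G,C)$.
\end{thm}

To deduce Theorem~\ref{super}, observe that a $(1,1,0)$-coloring of $C$ is nonconstant, and take a good extension. No edge between $C$ and $G-C$ is monochromatic. A vertex of $G-C$ lies on at most one triangle, so it shares its color with at most one neighbor, and with none if its color is $3$. Hence $C$ is superextendable. Theorem~\ref{colorable} follows by adding a properly colored triangle to $G$ as a new component.

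Good colorings help for the following reason. Suppose that we identify opposite vertices $u,w$ of a $4$-face and color the smaller graph. An arbitrary $(1,1,0)$-coloring may fail when $u$ and $w$ are separated again, since a common neighbor may have the color of both. A good coloring cannot fail in this way, because no edge of a $4$-cycle lies on a triangle. As a result, in a minimal counterexample a $4$-face disjoint from $C$ has no vertex of degree $3$, and two discharging rules suffice.

The restriction to good colorings is the new ingredient; the framework comes from earlier work. Precoloring a triangle or a $7$-cycle, and excluding separating $7$-cycles in order to identify vertices of a $4$-face, is the method of \cite{X08,LLY15,LLY16}. The identification itself is a standard tool (see \cite{BKLY14,KZ00}). Lemma~\ref{degrees}(2) adapts a reduction from \cite{HY13,LLY16}, and our initial charges are those of \cite{LLY16} except at the precolored cycle. No result of these papers is assumed.

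Section~\ref{prelim} fixes notation, Section~\ref{reduce} describes a minimal counterexample to Theorem~\ref{main}, and Section~\ref{discharging} shows that it cannot exist.

\section{Preliminaries}\label{prelim}

All graphs are finite and simple. The degree $d(f)$ of a face $f$ of a plane graph is the total length of its boundary walks. We write $k$-vertex and $k$-face for a vertex or face of degree $k$, and use $k^+$ for degree at least $k$. For a cycle $C$, we write $|C|$ for its length, and $int(C)$ and $ext(C)$ for the sets of vertices strictly inside and strictly outside it. In a plane graph of minimum degree at least $2$, a boundary walk never traverses the same edge twice in succession, so a face of degree at most $5$ is bounded by a single cycle.

\begin{prop}\label{odd}
In a graph of $\cG$, an odd cycle that shares an edge with a $4$-cycle has length at least $7$.
\end{prop}

\begin{proof}
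There are no $5$-cycles, so suppose that $uvy$ is a triangle and $uvwx$ is a $4$-cycle. If $y\notin\{w,x\}$, then $uyvwx$ is a $5$-cycle. Otherwise the $4$-cycle has a chord, which lies on two triangles. Both are impossible.
\end{proof}

\section{Special configurations}\label{reduce}

Suppose that Theorem~\ref{main} fails. Choose a plane graph $G\in\cG$, a triangle or $7$-cycle $C_0$ of $G$, and a nonconstant coloring $\varphi_0$ of $C_0$ with no good extension, so that $|V(G)|+|E(G)|$ is minimum.

The cycle $C_0$ has no chord, because deleting a chord does not change which colorings are good. One of $int(C_0)$ and $ext(C_0)$ is empty, for otherwise good extensions to the smaller graphs $G-int(C_0)$ and $G-ext(C_0)$ would combine into one for $G$. Also $G\ne C_0$. We may therefore draw $G$ so that $C_0$ bounds the outer face and $int(C_0)\neq\emptyset$. The other faces are {\em inner}, and the vertices of $G-C_0$ are {\em internal}.

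\begin{lem}\label{degrees}
The following hold.
\begin{enumerate}[(1)]
\item Every internal vertex has degree at least $3$.
\item Every triangle $uvw$ of $G-C_0$ satisfies $d(u)+d(v)+d(w)\ge 11$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $v$ is internal and $d(v)\le2$, take a good extension of $\varphi_0$ to $G-v$ and give $v$ a color absent from its neighbors. The result is good, a contradiction.

(2) Otherwise, by (1), we may assume that $d(u)=d(v)=3$ and $d(w)\le4$. Take a good extension of $\varphi_0$ to $G-\{u,v,w\}$. Call a color {\em available} at a vertex of the triangle if no neighbor off the triangle has that color. At least one color is available at $w$, and at least two at each of $u$ and $v$. Give $w$ an available color. If this color is $3$, give $u$ and $v$ available colors from $\{1,2\}$. If it is not $3$, give $u$ and $v$ distinct available colors. In both cases the triangle is not monochromatic and uses color $3$ at most once. The coloring is therefore good, a contradiction.
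\end{proof}

In particular $G$ has minimum degree at least $2$. Hence its $3$-faces and $4$-faces are bounded by cycles, and it has no $5$-face.

\begin{lem}\label{seven}
If $D\ne C_0$ is a $7$-cycle, then $int(D)=\emptyset$.
\end{lem}

\begin{proof}
Otherwise, by minimality, $\varphi_0$ extends to a good coloring of $(G-int(D),C_0)$. Since $C_0$ has no chord, $D$ contains an internal vertex. That vertex shares its color with at most one neighbor, so the coloring of $D$ is nonconstant. Let $H$ consist of $D$ and all vertices and edges inside it. Some edge of $C_0$ is not in $H$, so by minimality the coloring of $D$ extends to a good coloring of $(H,D)$. As $H-D$ is a subgraph of $G-C_0$, the two colorings together form a good coloring of $(G,C_0)$, a contradiction.
\end{proof}

The next lemma is our only reduction for $4$-faces.

\begin{lem}\label{fold}
Let $f=uvwx$ be a $4$-face with $w$ internal. Then at least one of the following holds.
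\begin{enumerate}[(a)]
\item Each of $u$ and $w$ lies on a triangle.
\item The vertex $u$ is on $C_0$, and $w$ has a neighbor $z$ on $C_0$ with $\varphi_0(z)=\varphi_0(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that no path $P$ of length $1$, $3$ or $5$ joins $u$ to $w$. If $P$ contains $v$, then $v$ cuts $P$ into two paths, one of which has length $2$ or $4$. With $uv$ or $vw$, that path forms a triangle or a $5$-cycle, contrary to Proposition~\ref{odd}. So $P$ avoids $v$, and likewise $x$. By Proposition~\ref{odd}, the odd cycles $P\cup uvw$ and $P\cup uxw$ have length $7$. The union of the paths $P$, $uvw$ and $uxw$ has three faces, one of which is the bounded face $f$. Its unbounded face is thus bounded by one of the two $7$-cycles, and this cycle has $x$ or $v$ inside it. The cycle contains $w$, so it is not $C_0$. This contradicts Lemma~\ref{seven}.

Now suppose that (a) and (b) both fail. Form $G'$ by identifying $w$ with $u$ across $f$ and merging parallel edges. Then $G'$ is a smaller simple plane graph that contains $C_0$. Take any triangle or $5$-cycle of $G'$, and choose any preimage in $G$ for each of its edges. The chosen edges cannot form a path from $u$ to $w$, so they form a cycle of the same length. Thus $G'$ has no $5$-cycle. Moreover, distinct triangles of $G'$ come from disjoint triangles of $G$, and they remain disjoint because (a) fails. Hence $G'\in\cG$, and $\varphi_0$ extends to a good coloring of $(G',C_0)$.

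Transfer this coloring to $G$, giving both $u$ and $w$ the color of the identified vertex. Let $e$ be a monochromatic edge of $G$ with an internal end. Since (b) fails, the image of $e$ has an end in $G'-C_0$. So it has color $1$ or $2$ and lies on a triangle of $G'-C_0$ that is not monochromatic. Choose preimages of the edges of this triangle, with $e$ among them. They form a triangle of $G-C_0$ that contains $e$ and is not monochromatic. The coloring of $(G,C_0)$ is therefore good, a contradiction.
\end{proof}

\begin{cor}\label{four}
Every vertex of a $4$-face disjoint from $C_0$ is a $4^+$-vertex.
\end{cor}

\begin{proof}
By Lemma~\ref{fold} the vertex lies on a triangle, and by Proposition~\ref{odd} this triangle shares no edge with the face.
\end{proof}

\begin{cor}\label{boundary}
Some inner face that has a vertex on $C_0$ is not a $4$-face.
\end{cor}

\begin{proof}
Suppose that all such faces are $4$-faces. Choose an edge $uv$ of $C_0$ with $\varphi_0(u)\ne\varphi_0(v)$, and let $uvwx$ be the inner face containing it. As $C_0$ has no chord, we may assume by symmetry that $w$ is internal. Every edge at $u$ lies on a $4$-face, so by Proposition~\ref{odd} no triangle contains $u$. By Lemma~\ref{fold}, $w$ has a neighbor $z$ on $C_0$ with $\varphi_0(z)=\varphi_0(u)$. In particular $z\ne v$.

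One of the two paths from $v$ to $z$ on $C_0$ has odd length, and this length is at most $5$. With $vwz$ it forms an odd cycle $D\neq C_0$, which has length $7$ by Proposition~\ref{odd}. By Lemma~\ref{seven}, $int(D)=\emptyset$. So every face inside $D$ has a vertex on $C_0$ and is a $4$-face. But the degrees of these faces sum to the odd number $7+2m$, where $m$ is the number of edges inside $D$. This is a contradiction.
\end{proof}

\section{Discharging Procedure}\label{discharging}

A {\em spoke} is an edge with exactly one end on $C_0$. Give each internal vertex $v$ the charge $\mu(v)=2d(v)-6$, each inner face $f$ the charge $\mu(f)=d(f)-6$, and each spoke $e$ the charge $\mu(e)=2$. If $G$ has $c$ components, then Euler's formula gives
$$\sum_{v}(2d(v)-6)+\sum_{f}(d(f)-6)=-6(1+c),$$
where the sums run over all vertices and all faces. Since $C_0$ has no chord, the spokes carry a total charge of $\sum_{v\in V(C_0)}(2d(v)-4)$. Hence the sum of all charges is
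\begin{equation}\label{total}
-6(1+c)+2|C_0|-(|C_0|-6)=|C_0|-6c.
\end{equation}

We move charge by two rules, and write $\mu^*$ for the final charge.

\begin{enumerate}[(R1)]
\item Each internal $4^+$-vertex $v$ gives $\frac32(d(v)-3)$ to each incident $3$-face and $\frac12$ to each incident $4$-face.
\item Each spoke gives $\frac32$ to each incident $3$-face and $1$ to each incident $4$-face.
\end{enumerate}

\begin{lem}\label{nonneg}
Every internal vertex, spoke and inner face has nonnegative final charge.
\end{lem}

\begin{proof}
No two $3$-faces share a vertex, and by Proposition~\ref{odd} no $3$-face shares an edge with a $4$-face.

Let $v$ be an internal vertex of degree $d$. If $d=3$, then $\mu^*(v)=\mu(v)=0$, so let $d\ge4$. If $v$ is on no $3$-face, then $\mu^*(v)\ge 2d-6-\frac d2\ge0$. If $v$ is on a $3$-face, then it is on at most $d-3$ faces of degree $4$, and
$$\mu^*(v)\ge 2d-6-\tfrac32(d-3)-\tfrac12(d-3)=0.$$

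For a spoke $e$, rule (R2) gives
\begin{equation}\label{spoke}
\mu^*(e)=\begin{cases}
\frac12 & \text{if $e$ is on a $3$-face},\\
2-j & \text{if $e$ is on no $3$-face and on exactly $j\in\{0,1,2\}$ faces of degree $4$}.
\end{cases}
\end{equation}

An inner $6^+$-face keeps its nonnegative charge, so let $f$ be an inner $3$-face or $4$-face. Suppose that $f$ has a vertex on $C_0$. It also has an internal vertex, because $C_0$ has no chord and $int(C_0)\neq\emptyset$. Thus $f$ contains at least two spokes. By (R2) it receives at least $3$ if $d(f)=3$, and at least $2$ if $d(f)=4$. Now suppose that $f$ is disjoint from $C_0$. If $f=uvw$ is a $3$-face, it receives $\frac32\bigl(d(u)+d(v)+d(w)-9\bigr)\ge3$ by (R1) and Lemma~\ref{degrees}. If $f$ is a $4$-face, it receives $4\cdot\frac12=2$ by (R1) and Corollary~\ref{four}. In all cases $\mu^*(f)\ge0$.
\end{proof}

By \eqref{total} and Lemma~\ref{nonneg}, we have $|C_0|=7$ and $c=1$, and the final charges are nonnegative numbers with sum $1$. As $G$ is connected, it has a spoke. Travel once around $C_0$, just inside it. Let $e_1,\ldots,e_s$ be the spokes in the order in which they are crossed, and let $f_i$ be the face visited between $e_i$ and $e_{i+1}$, with subscripts modulo $s$. Every inner face with a vertex on $C_0$ occurs among the $f_i$.

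In this cyclic sequence, the number of indices $i$ for which exactly one of $f_{i-1}$ and $f_i$ is a $4$-face is even. Each such index has $\mu^*(e_i)=1$ by \eqref{spoke}, so there are none. Thus either every $f_i$ is a $4$-face or none is, and by Corollary~\ref{boundary} none is.

Now \eqref{spoke} shows that a spoke has final charge $\frac12$ if it is on a $3$-face, and $2$ otherwise. Since the total is $1$, every spoke is on a $3$-face and $s\le2$. A $3$-face that contains one spoke contains two, so $s=2$ and we may assume that $f_1$ is a $3$-face. It contains at most one edge of $C_0$. Hence $f_2$ is incident with both spokes and with at least six edges of $C_0$, so $\mu^*(f_2)=d(f_2)-6\ge2$. This exceeds the total charge, and the contradiction proves Theorem~\ref{main}. \qed

\end{document}
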